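\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cEnd}{\mathcal End}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Quot}{Quot}

\title{Components of the Deformation Spaces of Reflexive Modules on Rational Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $M$ be a reflexive module on a complex rational surface singularity. We determine the irreducible components of its semiuniversal deformation space and their dimensions. For a quotient singularity the components, and all the modules into which $M$ deforms, can be read off the character table of the group. This extends results of Ishii on rational double points and of Gustavsen and Ile on cones over rational normal curves.
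\end{abstract}

Let $X=\operatorname{Spec}R$ be the henselization of a complex algebraic surface at a rational singular point, and let $\pi:Y\to X$ be its minimal resolution. A reflexive $R$-module $M$ has a semiuniversal deformation, with $X$ held fixed, whose base we call $\Def(M)$. It also determines a vector bundle $\cM^-=\pi^*M/\text{torsion}$ on $Y$ (\cite{AV}, \cite{Es}). Ishii \cite{Is} stratified $\Def(M)$ by the first Chern class of this bundle, and for each class he constructed a regular scheme projective over $\Def(M)$. For rational double points he showed that the strata are ordered like dominant weights. Gustavsen and Ile \cite{GI} used his construction on the cones over rational normal curves, where $\Def(M)$ is often reducible, and classified the components.

The general problem is to decide which strata contain generic points of $\Def(M)$, and how many. We know of no solution for any other rational singularity, not even for the remaining cyclic quotients. Here we give one for all rational singularities and all $M$.

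Let $E=\bigcup E_i$ be the exceptional curve, $b_i=-E_i^2$, and $K$ the canonical class of $Y$, so that $KE_i=b_i-2$. A \emph{class} is an element $d\in\operatorname{Pic}Y$; it is determined by its degrees $dE_i$. It is \emph{nef} if all of these are nonnegative. We write $d\le d'$ if $d'-d$ is a nonnegative integral combination of the $E_i$. Fix a rank $r$. For any class $d$ there is a greatest nef class $d^-\le d$, and a least class $d^+\ge d$ for which $rK-d^+$ is nef (Lemma \ref{steps}). We call $d$ \emph{admissible} if
$$d=(d^+)^-.$$

We also need a second bundle attached to $M$, namely
$$\cM^+=\bigl(\pi^*\Hom(M,\omega_X)\bigr)^\vee\otimes\omega_Y.$$
It contains $\cM^-$, and the quotient is supported on $E$. Put $c=c_1(\cM^-)$. Let $\Gr(M,d)$ be the projective scheme of subsheaves $Q\subset\cM^+/\cM^-$ with $\chi(Q)=0$ and $c_1(Q)=d-c$.

\begin{theorem}\label{main}
Let $M$ be a reflexive module of rank $r$ on a rational surface singularity. The irreducible components of $\Def(M)$ correspond bijectively to the pairs consisting of an admissible class $d$ and a connected component of $\Gr(M,d)$. The component given by such a pair has dimension
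$$h^1(\cEnd\,\cM^-)+(d-c)(d+c-rK),$$
and its generic point lies in the stratum of class $d$.
\end{theorem}

The admissible classes can be listed from the dual graph. For a nef class $d$, let $W(d)$ be the least cycle $W\ge0$ supported on the $(-2)$-curves such that $d+W$ has degree $\le0$ on every $(-2)$-curve.

\begin{theorem}\label{list}
Let $r\ge2$. A nef class $d$ is admissible if and only if it satisfies both of the following conditions.

(i)\quad $dZ_\Delta\le1$ for every connected component $\Delta$ of the union of the $(-2)$-curves, where $Z_\Delta$ is the fundamental cycle of $\Delta$.

(ii)\quad $(d+W(d))E_j\le r(b_j-2)$ whenever $b_j\ge3$.
\end{theorem}

If there are no $(-2)$-curves this says simply that $0\le dE_j\le r(b_j-2)$ for all $j$.

In general the schemes $\Gr(M,d)$ cannot be removed from Theorem \ref{main}, since they may be disconnected (Remark \ref{two}). For quotient singularities, however, the answer is purely numerical. Let $G\subset GL_2(\C)$ be a finite group without reflections. It acts on $P=\C[[x,y]]$, and we write $V$ for the representation spanned by $x$ and $y$. The reflexive modules over $P^G$ are the $M_\rho=(P\otimes\rho)^G$, where $\rho$ is a representation of $G$, unique up to isomorphism (\cite{Au}, \cite{Es}). In the representation ring put $\delta=1-V+\Lambda^2V$, and write
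$$\sigma\le\rho\quad\text{if}\quad\rho-\sigma=\delta v\ \text{ for a representation $v$ with }v^G=0.$$
The character of $\delta$ vanishes only at the identity. Hence $v$ is unique, and $\le$ is a partial order on representations.

\begin{theorem}\label{quot}
Let $X$ be the quotient singularity defined by $G$.

(i)\quad $M_\sigma$ occurs as a fiber of the semiuniversal deformation of $M_\rho$ if and only if $\sigma\le\rho$.

(ii)\quad For each minimal element $\sigma$ of the finite set $\{\sigma\mid\sigma\le\rho\}$, the space $\Def(M_\rho)$ has exactly one irreducible component with generic fiber $M_\sigma$. It has no other components.
\end{theorem}

For example, let $G$ be cyclic of order $5$ with $V=\chi+\chi^2$, and let $\rho=1+\chi^2+\chi^3$. The representations below $\rho$ are $1+1+1$ and $2\chi^3+\chi^4$. They are incomparable, so $\Def(M_\rho)$ has two components. Yoshino \cite{Yo} proved the analogue of (i) for the relation generated by degeneration together with cancellation of summands and of multiples. Part (i) shows that one actual deformation suffices.

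The uniqueness in (ii) rests on the next result. Let $\Quot(\rho,v)$ be the reduced projective scheme of $G$-invariant submodules of $P\otimes\rho$ whose quotient is isomorphic to $v$ as a representation.

\begin{proposition}\label{conn}
For all representations $\rho$ and $v$ of $G$, the scheme $\Quot(\rho,v)$ is connected or empty.
\end{proposition}

For $G\subset SL_2(\C)$ this follows from Crawley-Boevey's connectedness theorem for quiver varieties \cite{CB}. For abelian $G$ in rank one see \cite{Ev} and \cite{MS}. Our proof applies Mukai's connectedness argument (\cite{Mu}, \cite{KLS}) to the framed modules of Huybrechts and Lehn \cite{HL}. To recognize generic modules we pass to an auxiliary deformation problem which is unobstructed, a technique used for sheaves of rank $2$ on projective surfaces by Str\o mme \cite{St} and Walter \cite{Wa}.

Section 1 recalls the bundles on $Y$ with a given direct image, and Ishii's parameter spaces for them. Section 2 shows that admissibility is the condition for genericity, and Section 3 makes this condition explicit. Section 4 proves Proposition \ref{conn} and the lemmas on quotient singularities. The theorems are deduced in Section 5.

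\section{Models on the Resolution}

A vector bundle $\cE$ on $Y$ is \emph{semi-full} if $H^1(\cE)=0$ and $\pi_*\cE$ is reflexive. By the local cohomology sequence this is equivalent to $H^1(\cE)=H^1_E(\cE)=0$. Put $D\cE=\cE^\vee\otimes\omega_Y$. Since $H^1_E(\cE)$ is dual to $H^1(D\cE)$, the functor $D$ preserves semi-full bundles.

A \emph{model} of $M$ is a semi-full bundle $\cE$ with an identification $\pi_*\cE=M$, and its class is $c_1(\cE)$. All models agree off $E$, so they are partially ordered by inclusion. If $\cE\subset\cE'$, then $c_1(\cE)\le c_1(\cE')$, with equality only if $\cE=\cE'$.

The bundle $\cM^-$ is a model (\cite{AV}, \cite{Es}). It is the subsheaf generated by global sections in every other model, so it is the smallest one. The functor $D$ reverses inclusions and exchanges the models of $M$ with those of $\Hom(M,\omega_X)$. Hence $\cM^+$ is the largest model.

\begin{lemma}\label{gg}
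Let $\cE$ be a vector bundle on $Y$ such that every $\cE|_{E_i}$ is globally generated. Then $\cE$ is globally generated and $H^1(\cE)=0$.
\end{lemma}

\begin{proof}
Fix $j$. Since $X$ is rational, there is a sequence of cycles $Z_1=E_j$, $Z_{k+1}=Z_k+E_{i_k}$ with $Z_kE_{i_k}=1$ which ends at the fundamental cycle \cite{La}. The fundamental cycle has degree $\le0$ on each $E_i$. So by adding the same curves over and over we get an infinite sequence with $Z_kE_{i_k}\le1$ which eventually exceeds any given cycle.

Each $\cE(-Z_k)|_{E_{i_k}}$ has $H^1=0$. The theorem on formal functions gives $H^1(\cE(-E_j))=0$. Therefore $H^1(\cE)=0$, and all sections of $\cE|_{E_j}$ extend to $Y$.
\end{proof}

\begin{lemma}\label{elem}
Let $\cE$ be a model of $M$ of class $d$. Every summand $\cO(a)$ of $\cE|_{E_i}$ has $-1\le a\le b_i-1$.

(i)\quad If $a=-1$ occurs on $E_i$, then $M$ has a model of class $d-E_i$. If this happens for no $i$, then $\cE=\cM^-$.

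(ii)\quad If $a=b_i-1$ occurs on $E_i$, then $M$ has a model of class $d+E_i$. If this happens for no $i$, then $\cE=\cM^+$.
\end{lemma}

\begin{proof}
On $Y$ the functor $H^1$ is right exact, so $a\ge-1$. The kernel of a surjection $\cE\to\cO_{E_i}(-1)$ is locally free. It is again a model because $\cO_{E_i}(-1)$ has no cohomology. If there is no such surjection, $\cE$ is globally generated by Lemma \ref{gg}. This proves (i). The remaining statements follow by applying $D$.
\end{proof}

Let $S=\Def(M)_{\rm red}$, the spectrum of a henselian local ring. The semiuniversal family is a module $M_S$ on the henselization $X_S$ of $X\times S$ at its closed point. For an $S$-scheme $S'$ we obtain $X_{S'}$, $Y_{S'}$ and $M_{S'}$ by base change.

\begin{theorem}[Ishii {\cite[Theorem 4.9]{Is}}; see also \cite{GI}]\label{ishii}
Fix a class $d$. Consider the functor which assigns to $S'$ the isomorphism classes of pairs consisting of a vector bundle $\cE$ on $Y_{S'}$, of class $d$ on the fibers and with $R^1\pi_*\cE=0$, and an isomorphism $\pi_*\cE\cong M_{S'}$. It is represented by a regular scheme $F^d$, projective over $S$.
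\end{theorem}

Points of $S$ and $F^d$ need not be closed in what follows. The points of $F^d$ over $s\in S$ are the models of $M_s$ of class $d$, defined over extensions of the residue field. Lemmas \ref{gg} and \ref{elem} hold over these fields with the same proofs, and the smallest and largest models commute with field extension.

Since $F^d$ is regular, its connected components are irreducible. We just call them components.

\begin{lemma}\label{fiber}
The components of $F^d$ correspond bijectively to the connected components of $\Gr(M,d)$.
\end{lemma}

\begin{proof}
The sheaf $I=\cM^+/\cM^-$ has no cohomology. If $Q\subset I$ has $\chi(Q)=0$, then neither $Q$ nor $I/Q$ has any. In particular $I/Q$ has no zero-dimensional subsheaf. So the inverse image of $Q$ in $\cM^+$ is locally free, and it is a model of $M$. Conversely every model arises in this way.

The universal subsheaf thus defines a bijective morphism from $\Gr(M,d)$ to the closed fiber of $F^d$. It is proper, hence a homeomorphism. Finally, a proper scheme over a henselian local ring has the same connected components as its closed fiber.
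\end{proof}

\section{When is a Reflexive Module Generic?}

We first show that the classes $d^\pm$ exist and are classes of models. The basic observation is that
\begin{equation}\label{key}
e\le d\ \text{ and }\ eE_i\ge0>dE_i\quad\Longrightarrow\quad e\le d-E_i.
\end{equation}
Indeed the effective cycle $d-e$ has negative degree on $E_i$, so it contains $E_i$.

\begin{lemma}\label{steps}
Starting from $d$, subtract curves $E_i$ one at a time, each time choosing one on which the current class has negative degree. The process stops at $d^-$. Similarly, adding curves on which the degree exceeds $r(b_i-2)$ leads to $d^+$.

A module of rank $r$ with a model of class $d$ also has models of classes $d^-$ and $d^+$.
\end{lemma}

\begin{proof}
There are nef classes $e\le d$, because the intersection form is negative definite. By (\ref{key}) the process stays above each of them. So it stops, and it stops at the greatest one. The substitution $d\mapsto rK-d$ gives the assertion about $d^+$.

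A model of negative degree on $E_i$ has a summand $\cO(-1)$ there. A model of degree greater than $r(b_i-2)$ has a summand $\cO(b_i-1)$. So Lemma \ref{elem} realizes each step by a model.
\end{proof}

For $s\in S$ let $d(s)$ be the class of the smallest model of $M_s$. It is nef. If $\Phi$ is a component of some $F^d$, let $s_\Phi\in S$ be the image of its generic point. The image of $\Phi$ is then the closure of $s_\Phi$.

\begin{lemma}\label{bal}
Let $\Phi$ be a component of $F^d$, and let $s=s_\Phi$.

(i)\quad If $d$ is nef, then $d(s)=d$. The generic point of $\Phi$ is the only point of $F^d$ over $s$, and it has the same residue field as $s$.

(ii)\quad If $rK-d$ is nef, then the largest model of $M_s$ has class $d$.
\end{lemma}

\begin{proof}
We claim that the generic bundle of $\Phi$ is balanced on each $E_i$, meaning that the degrees of its summands differ by at most $1$.

Let $\cE$ be a closed point of $\Phi$. Choose a deformation of $\cE|_{E_i}$ over $\C[[u]]$ with balanced generic fiber. Coherent sheaves on $Y$ have no $H^2$, so this deformation is induced by a formal deformation of $\cE$. As $H^1(\cE)=0$, the direct image is a formal deformation of $M$. By versality it comes from a map $\operatorname{Spec}\C[[u]]\to\Def(M)$, which factors through $S$. The deformation of $\cE$ lifts this map to $\Phi$. Hence $\Phi$ has a point where the bundle is balanced on $E_i$. This is an open condition and $\Phi$ is irreducible, so the claim follows.

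A balanced bundle of degree $\ge0$ has no summand $\cO(-1)$. One of degree $\le r(b_i-2)$ has no summand $\cO(b_i-1)$. By Lemma \ref{elem} the generic bundle is therefore the smallest model in case (i), and the largest in case (ii). The smallest model is defined over the residue field of $s$ and is the only model of its class. This gives the rest of (i).
\end{proof}

\begin{lemma}\label{semi}
Suppose that $s$ lies in the closure of $s'$.

(i)\quad After a field extension, $M_s$ has a model of class $d(s')$. In particular $d(s)\le d(s')$.

(ii)\quad If $s=s_\Phi$ for a component $\Phi$ of $F^d$ with $d$ nef, and if $d(s')=d$, then $s'=s$.
\end{lemma}

\begin{proof}
The smallest model of $M_{s'}$ is a point of $F^{d(s')}$. By properness it specializes to a point over $s$, which proves (i). In (ii) that point must be the generic point of $\Phi$, by Lemma \ref{bal}(i). But this is a specialization of no other point of $F^d$.
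\end{proof}

\begin{proposition}\label{generic}
Let $d$ be nef and let $\Phi$ be a component of $F^d$. Then $s_\Phi$ is the generic point of an irreducible component of $S$ if and only if $d$ is admissible.
\end{proposition}

\begin{proof}
Put $s=s_\Phi$ and $d'=(d^+)^-$. Since $d$ is nef and $d\le d^+$, we have $d\le d'$. So admissibility means that $d$ is the only nef class between $d$ and $d^+$.

Suppose that $d'\ne d$. By Lemma \ref{steps} the module $M_s$ has a model of class $d'$. This model lies on a component $\Phi'$ of $F^{d'}$, so $s$ is in the closure of $s_{\Phi'}$. By Lemma \ref{bal}(i) we have $d(s_{\Phi'})=d'\ne d(s)$. Thus $s$ is not a generic point of $S$.

Now suppose that $d$ is admissible. The module $M_s$ has a model of class $d^+$, lying on a component $\Phi^+$ of $F^{d^+}$. Put $s'=s_{\Phi^+}$. Then $s$ is in the closure of $s'$, and the largest model of $M_{s'}$ has class $d^+$ by Lemma \ref{bal}(ii). Hence $d\le d(s')\le d^+$. Admissibility gives $d(s')=d$, and Lemma \ref{semi}(ii) gives $s'=s$. We conclude that the largest model of $M_s$ itself has class $d^+$.

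Finally let $s''$ be any point with $s$ in its closure. By Lemma \ref{semi}(i), $d(s'')$ is the class of a model of $M_s$. So $d\le d(s'')\le d^+$. As before we get $d(s'')=d$ and then $s''=s$.
\end{proof}

\begin{lemma}\label{dim}
At each closed point, $F^d$ has dimension $h^1(\cEnd\,\cM^-)+(d-c)(d+c-rK)$.
\end{lemma}

\begin{proof}
For a vector bundle $\cF$ on $Y$ put
$$\epsilon(\cF)=h^1(\cF)+\dim H^0(Y\setminus E,\cF)/H^0(Y,\cF).$$
If $\cF\subset\cF'$ with quotient $T$ supported on $E$, the cohomology sequence gives $\epsilon(\cF)-\epsilon(\cF')=\chi(T)$.

A tangent vector to $F^d$ at $\cE$ consists of a first-order deformation of $\cE$, a tangent vector to $S$, and an isomorphism between the two resulting deformations of $M$. The first datum determines a unique tangent vector to $\Def(M)$. That vector is tangent to $S$, because the deformation of $\cE$ extends over $\C[[u]]$. The isomorphisms, taken up to automorphisms of the deformed bundle, form a torsor under $\End M/\End\cE$. As $F^d$ is regular, its dimension at $\cE$ is therefore $\epsilon(\cEnd\,\cE)$.

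Put $Q=\cE/\cM^-$ and $Z=d-c$. The bundle $\cE^\vee\otimes\cM^-$ lies in $\cEnd\,\cE$ with quotient $\cE^\vee\otimes Q$. It also lies in $\cEnd\,\cM^-$, with quotient $\mathcal Ext^1(Q,\cM^-)$. Since $\chi(Q)=0$, these quotients have Euler characteristics $-dZ$ and $(c-rK)Z$. Hence
$$\epsilon(\cEnd\,\cE)=\epsilon(\cEnd\,\cM^-)+(d+c-rK)Z.$$
The first term on the right is $h^1(\cEnd\,\cM^-)$, because $\End\cM^-=\End M$.
\end{proof}

\section{Admissible Classes}

The $(-2)$-curves are the nodes of a simply laced Dynkin diagram, possibly disconnected. The degrees of a class on these curves define its \emph{weight}. Adding a $(-2)$-curve to the class subtracts the corresponding simple root from the weight.

Call a dominant weight \emph{minuscule} if its pairing with every root is $0$ or $\pm1$; we allow the zero weight. Since $Z_\Delta$ is the highest root of $\Delta$, condition (i) of Theorem \ref{list} says that the weight of $d$ is minuscule. Each coset of the root lattice contains exactly one minuscule weight $\lambda_0$, and it is the least dominant weight in the coset. Consequently, if $w_0$ is the longest element of the Weyl group, $w_0\lambda_0$ is the greatest antidominant weight in the coset.

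\begin{lemma}\label{adm1}
Let $d$ be nef. Then $d+W(d)\le d^+$. If $d$ is admissible, it satisfies condition (i) of Theorem \ref{list}. If it satisfies conditions (i) and (ii), it is admissible.
\end{lemma}

\begin{proof}
Put $W=W(d)$. As in Lemma \ref{steps}, one reaches $d+W$ from $d$ by adding $(-2)$-curves on which the degree is positive. These are among the steps leading to $d^+$, so $d+W\le d^+$.

Let $\lambda$ be the weight of $d$ and $\lambda_0$ the minuscule weight in its coset. Then $d+W$ has weight $w_0\lambda_0$, and $\lambda\ge\lambda_0\ge w_0\lambda_0$. So there is a cycle $0\le W_0\le W$ such that $d+W_0$ has weight $\lambda_0$. This class is nef. If $d$ is admissible, then $W_0=0$, which is condition (i).

If (ii) holds, then $d^+=d+W$. A nef class between $d$ and $d^+$ then differs from $d$ by $(-2)$-curves and has a dominant weight $\le\lambda$. If (i) also holds, this forces the class to be $d$.
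\end{proof}

\begin{lemma}\label{adm2}
Let $r\ge2$. A nef class $d$ which satisfies condition (i) of Theorem \ref{list} but not condition (ii) is not admissible.
\end{lemma}

\begin{proof}
Put $W=W(d)$ and choose $j$ for which (ii) fails. Then $d+W+E_j\le d^+$ by Lemma \ref{steps}, and
$$(d+W)E_j\ge2(b_j-2)+1\ge b_j.$$
Let $J$ be the set of $(-2)$-curves disjoint from $E_j$. Starting from $d+W$, subtract curves of $J$ on which the degree is negative, for as long as possible. By (\ref{key}) we stop at a class $d+W'$ with $0\le W'\le W$.

The weights in the Weyl orbit of a minuscule weight have all coordinates $0$ or $\pm1$. So each of these steps is a simple reflection, and the weight stays in the orbit. Thus $d+W'$ has degree $\ge0$ on the curves of $J$ and degree $\ge-1$ on the other $(-2)$-curves.

It follows that $d'=d+W'+E_j$ has nonnegative degree on every $(-2)$-curve. On $E_j$ its degree is $(d+W)E_j-b_j\ge0$. On each remaining curve its degree is at least that of $d$. So $d'$ is nef and $d<d'\le d^+$.
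\end{proof}

\begin{remark}\label{two}
One admissible class can give more than one component. Take a rational singularity whose exceptional curve consists of a $(-5)$-curve $E_0$ meeting four disjoint $(-3)$-curves $E_1,\dots,E_4$. Bundles on $E$ extend to $Y$. So there is a bundle $\cF_\lambda$ which is $\cO(-1)^2$ on $E_0$ and $\cO\oplus\cO(1)$ on the other curves, and whose four subbundles $\cO(1)$ define distinct lines in $\C^2$ with cross-ratio $\lambda$.

Let $\cG_\lambda$ be the kernel of the surjection $\cF_\lambda(-E_0)\to\bigoplus_{j\ge1}\cO_{E_j}(-1)$. Lemma \ref{gg} applies to $\cG_\lambda$ and to $D\cF_\lambda$, and $\cF_\lambda/\cG_\lambda$ has no cohomology. So $\cG_\lambda$ and $\cF_\lambda$ are the smallest and largest models of a reflexive module $M_\lambda$.

Let $M=M_\lambda\oplus M_\mu$ with $\lambda\ne\mu$, and let $d=c+2E_0+E_1+\dots+E_4$. The degrees of $d$ are $(2;3,3,3,3)$, so $d$ is admissible in rank $4$. A point of $\Gr(M,d)$ is determined by its image in $\cO_{E_0}(-1)^4$. This image is given by a line in $\PP^3$, subject to the condition that it meet the four skew lines defined by the subbundles $\cO_{E_j}(1)^2$. The two summands of $M$ provide two such transversals, and a third would force $\lambda=\mu$. Hence $\Gr(M,d)$ has two points.
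\end{remark}

\section{Quotient Singularities}

We begin with the connectedness statement, and then relate the schemes $\Quot(\rho,v)$ to deformations.

\paragraph{Proof of Proposition \ref{conn}.}
Put $r=\dim\rho$ and $n=\dim v$, and let $\ell\subset\PP^2$ be the line at infinity. Let $\mathfrak M$ be the moduli space of torsion-free sheaves $\cF$ on $\PP^2$ with $c_2=n$, together with a framing $\phi:\cF\to\cO_\ell\otimes\rho$ which is an isomorphism on $\cF|_\ell$.

We use the following facts from \cite[\S2]{NY}. The space $\mathfrak M$ is smooth, with tangent spaces $\Ext^1(\cF,\cF(-\ell))$. It has a projective morphism to an affine variety $\mathfrak M_0$. Dilations of the plane act on both and make $\mathfrak M_0$ a cone with positively graded coordinate ring. The fiber over the vertex consists of the subsheaves of $\cO\otimes\rho$ whose quotient is supported at the origin.

The fixed points of $G$ on $\mathfrak M$ are the equivariant framed sheaves. Let $\mathfrak M(v)$ be the open and closed part of the fixed locus where $H^1(\cF(-\ell))\cong v$. It is smooth, and its fiber over the vertex is homeomorphic to $\Quot(\rho,v)$.

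It suffices to prove that $\mathfrak M(v)$ is connected. For then its ring of functions is a graded domain, finite over that of $\mathfrak M_0$. It has no elements of negative degree and only constants in degree $0$. So the Stein factorization has just one point over the vertex, and the fiber is connected.

By \cite[Theorem 0.1]{HL}, applied with a linear stability polynomial of small positive slope, $\mathfrak M$ is open in a projective fine moduli space $\overline{\mathfrak M}$ (compare \cite{BM}). Its points are pairs $\phi':\cF'\to\cO_\ell\otimes\rho$. Here $\cF'$ is torsion-free and $\mu$-semistable of degree $0$, and all nonzero subsheaves of $\ker\phi'$ have negative degree. Let $N$ be a connected component of $\mathfrak M(v)$ and $\overline N$ its closure in $\overline{\mathfrak M}$. The pairs have no automorphisms, so the universal pair over $\overline N$ is $G$-equivariant.

Fix $(\cF,\phi)\in\mathfrak M(v)$. For $(\cF',\phi')\in\overline N$, let $C'$ be the complex $\cF'\to\cO_\ell\otimes\rho$ in degrees $0$ and $1$. Semistability gives $\Hom(\cF,\ker\phi')=0$ and
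$$\Ext^2(\cF,\cF')=\Hom(\cF',\cF(-3))^*=0.$$
Also $\Ext^i(\cF,\cO_\ell)=0$ for $i>0$, since $\cF$ is trivial on $\ell$. Therefore $\Ext^i(\cF,C')=0$ for $i\ne1$, and the spaces $\Ext^1(\cF,C')^G$ form a vector bundle $\mathcal W_\cF$ on $\overline N$.

The class of $\mathcal W_\cF$ in $K$-theory depends only on the class of $\cF$ in $K_G(\PP^2)$. That class is determined by the equivariant Euler characteristics of $\cF$, $\cF(-\ell)$ and $\cF(-2\ell)$. The middle one is $-v$, and the other two follow from it and from $\cF|_\ell=\cO_\ell\otimes\rho$. So the rank and Chern classes of $\mathcal W_\cF$ do not depend on $\cF$. Taking $\cF=\cF'\in N$, so that $C'\cong\cF(-\ell)$, we see that the rank is $\dim N$.

The image of $\phi$ under $\Hom(\cF,\cO_\ell\otimes\rho)^G\to\Ext^1(\cF,C')^G$ is a section of $\mathcal W_\cF$. It vanishes at $(\cF',\phi')$ exactly when $\phi=\phi'f$ for some equivariant $f:\cF\to\cF'$. Such an $f$ is injective near $\ell$, hence injective. It is then an isomorphism, because the Hilbert polynomials agree.

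Thus the section has exactly one zero if $\cF\in N$, and none otherwise. The top Chern class of $\mathcal W_\cF$ has positive degree in the first case and degree zero in the second. So the second case cannot occur, and $N=\mathfrak M(v)$.\qed

\medskip
Completing $R$ changes neither the formal deformations of a reflexive module nor its models, so we now work over $P^G$. For a finitely generated equivariant $P$-module $L$, put
$$[L]=\sum(-1)^i\operatorname{Tor}_i(L,\C)$$
in the representation ring. By the Koszul complex, a module of finite length with underlying representation $v$ has class $\delta v$. So every $L\in\Quot(\rho,v)$ has $[L]=\rho-\delta v$. If $v^G=0$, it also has $L^G=M_\rho$.

\begin{lemma}\label{nonempty}
If $\sigma\le\rho$ and $v$ is the corresponding representation, then $\Quot(\rho,v)\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $w\ne0$ be a representation with $w^G=0$, and let $J$ be the set of its irreducible constituents. We claim that some member of $J$ has positive multiplicity in $\delta w$.

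Divide the skew group algebra $P\rtimes G$ by the ideal generated by the idempotents of the irreducible representations not in $J$. These include the trivial one, and $G$ acts freely off the origin, so the quotient algebra is finite-dimensional. Its modules of finite length are the equivariant modules with composition factors in $J$, and they are closed under extensions. Let $I$ be an injective cogenerator for them. For $\tau\in J$ we have $\Hom(\tau,I)\ne0$ and $\Ext^1(\tau,I)=0$ over $P\rtimes G$. The Koszul resolution of $\tau$ now gives
$$\langle\delta\tau,I\rangle=\dim\Hom(\tau,I)+\dim\Ext^2(\tau,I)>0,$$
where the bracket is the scalar product of characters. Hence $\langle\delta w,I\rangle>0$. All constituents of $I$ lie in $J$, so the claim follows.

Start with $L=P\otimes\rho$ and $w=v$, so that $[L]=\sigma+\delta w$. If $w\ne0$, the claim yields $\tau\subset w$ with positive multiplicity in $[L]$. Since $L$ is torsion-free, $\operatorname{Tor}_2(L,\C)=0$, and so there is a surjection $L\to\tau$. Replace $L$ by the kernel and $w$ by $w-\tau$. When $w$ reaches $0$ we have a point of $\Quot(\rho,v)$.
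\end{proof}

The next lemma is the familiar passage from an exact sequence to a degeneration (compare \cite{Ri}). By the generic fiber of a family over $A$ we mean its completion at the generic point of the locus $x=y=0$.

\begin{lemma}\label{deform}
Let $A$ be $\C$ or $\C[[t]]$. Let $L$ be an equivariant $A[[x,y]]$-module, flat over $A$, with a resolution
$$0\to A[[x,y]]\otimes\alpha\xrightarrow{\ \psi\ }A[[x,y]]\otimes\beta\to L\to0.$$
Suppose that $\beta-\alpha$ is an actual representation $\sigma$. Then $L^G$ extends to a flat family over $A[[u]]$ with generic fiber $M_\sigma$.
\end{lemma}

\begin{proof}
Choose an equivariant inclusion $\iota:\alpha\to\beta$. The cokernel of $\psi+u\iota$ is flat over $A[[u]]$, because $\psi$ is injective on the closed fiber. At the generic point of $x=y=0$ the map $\psi+u\iota$ is split injective. So the cokernel is free there, with fiber $\sigma$. Now take invariants.
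\end{proof}

\begin{lemma}\label{limit}
Let $k\supset\C$ be a field, and let $M_t$ be a flat family over $k[[t]]$ with special fiber $M_\rho$ and generic fiber $M_\sigma$. Then $\sigma\le\rho$.

More precisely, $M_t=L_t^G$ for an equivariant $k[[x,y,t]]$-module $L_t$ of projective dimension $\le1$, flat over $k[[t]]$. The module $L_t/tL_t$ is a $k$-point of $\Quot(\rho,v)$, where $\rho-\sigma=\delta v$ and $v^G=0$.
\end{lemma}

\begin{proof}
Let $L_t$ be the double dual of the pullback of $M_t$ to $k[[x,y,t]]$. Being reflexive, it is flat over $k[[t]]$ and has projective dimension $\le1$. Choose an equivariant resolution with terms of types $\alpha$ and $\beta$. The module $M_t$ is Cohen--Macaulay, so it is reflexive, and it is locally free off $x=y=0$. It agrees with $L_t^G$ off this locus of codimension $2$, hence everywhere.

The module $L=L_t/tL_t$ is torsion-free and has $L^G=M_\rho$. So its double dual is $k[[x,y]]\otimes\rho$, and the quotient $v$ has no invariants. Thus $\beta-\alpha=\rho-\delta v$.

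At the generic point of $x=y=0$, on the other hand, $L_t$ is reflexive over a regular local ring of dimension $2$. So it is free there, and its fiber is $\sigma$. Thus $\beta-\alpha=\sigma$.
\end{proof}

\begin{lemma}\label{map}
Let $M=M_\rho$ and $v^G=0$, and suppose that $\Quot(\rho,v)\ne\emptyset$. There are a class $e$ and a morphism $f:\Quot(\rho,v)\to F^e$ with the following property.

Let $\gamma:\operatorname{Spec}\C[[t]]\to S$ be an arc through the closed point, and suppose that Lemma \ref{limit} associates to $\gamma^*M_S$ a point $L\in\Quot(\rho,v)$. Then $\gamma$ lifts to an arc in $F^e$ through $f(L)$.
\end{lemma}

\begin{proof}
Let $L\in\Quot(\rho,v)$. An equivariant resolution of $L$ gives an exact sequence
$$0\to M_\alpha\to M_\beta\to M\to0.$$
Since $\Ext^1(M,\omega_X)=0$, the map $\Hom(M_\beta,\omega_X)\to\Hom(M_\alpha,\omega_X)$ is onto. So is the induced map of smallest models, as these are globally generated. Applying $D$, we find that $\cM_\alpha^+$ is a subbundle of $\cM_\beta^+$.

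The quotient bundle $\cE(L)$ has $H^1=0$ and $H^0=M$, so it is a model of $M$. Its class $e$ depends only on $\beta-\alpha=\rho-\delta v$. It is the image of $\cM_\beta^+\to\cM^+$, and so it does not depend on the resolution.

The polynomials of degree $\le\dim v$ in $L$ generate $L$, and they form an equivariant vector bundle on $\Quot(\rho,v)$. Taking them for $\beta$, we obtain a family of maps $\cM_\beta^+\to\cM^+$. The cokernels are supported on $E$ and have constant Hilbert polynomial. The base is reduced, so they form a flat family. Hence $L\mapsto\cE(L)$ is a morphism $f$ to the closed fiber of $F^e$.

For the last assertion, resolve $L_t$ instead of $L$. We get a formal deformation of the subbundle $\cM_\alpha^+\subset\cM_\beta^+$. The quotient is a formal deformation of $\cE(L)$ with direct image $L_t^G$, and this is the required lift.
\end{proof}

\section{Proofs of the Theorems}

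\paragraph{Proof of Theorems \ref{main} and \ref{list}.}
Let $s$ be the generic point of an irreducible component of $S$. The smallest model of $M_s$ lies on a component $\Phi$ of $F^{d(s)}$. Since $s$ is in the closure of $s_\Phi$, we have $s=s_\Phi$. By Lemma \ref{bal}(i) there is no other pair $(d,\Phi)$ with $d$ nef and $s_\Phi=s$.

Proposition \ref{generic} therefore gives a bijection between the irreducible components of $S$ and the pairs $(d,\Phi)$ with $d$ admissible. Lemma \ref{fiber} identifies the possible $\Phi$ with the connected components of $\Gr(M,d)$. Each $\Phi$ is proper and birational over its image by Lemma \ref{bal}(i), so Lemma \ref{dim} gives the dimension. This proves Theorem \ref{main}.

Theorem \ref{list} is the combination of Lemmas \ref{adm1} and \ref{adm2}.\qed

\paragraph{Proof of Theorem \ref{quot}.}
Let $M=M_\rho$. For $s\in S$ let $\rho(s)$ be the representation which describes $M_s$ at the singular point. Every specialization in $S$ is realized by a complete discrete valuation ring. So Lemma \ref{limit} shows that
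\begin{equation}\label{mono}
\rho(s')\le\rho(s)\quad\text{whenever $s$ is in the closure of $s'$.}
\end{equation}
In particular $\rho(s)\le\rho$ for all $s$. Conversely, every $\sigma\le\rho$ is of the form $\rho(s)$, by Lemmas \ref{nonempty} and \ref{deform} and versality. This proves (i).

For (ii), let $B$ be an irreducible component of $S$ with generic fiber $M_\sigma$. Pull $M_B$ back to the $G$-cover of $X_B$ and take the double dual. At the generic point of $x=y=0$ the result is free and has invariants $M_B$. The same then holds in a neighborhood of that point. Hence $\rho(s)=\sigma$ on a dense open subset $B^\circ\subset B$, which we may take disjoint from the other components.

Choose an arc $\gamma_B:\operatorname{Spec}\C[[t]]\to B$ through the closed point whose generic point maps into $B^\circ$. If $B$ is a point, take the constant arc. Let $L_t$ be the module which Lemma \ref{limit} associates to this arc.

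We show first that $\sigma$ is minimal. Suppose that $\sigma'<\sigma$, with $\sigma-\sigma'=\delta v'$. By Lemma \ref{nonempty} the generic fiber of $L_t$ has an equivariant quotient of finite length and type $v'$. Let $L'_t\subset L_t$ be the kernel of the map to this quotient. Then $L_t/L'_t$ is finite and free over $\C[[t]]$ and has no invariants. So $L'_t$ has projective dimension $\le1$, the same invariants as $L_t$, and a resolution with $\beta-\alpha=\sigma'$.

Lemma \ref{deform} now extends $\gamma_B^*M_S$ to a family over $\C[[t,u]]$ with generic fiber $M_{\sigma'}$. By versality this family comes from a map $\operatorname{Spec}\C[[t,u]]\to S$ extending $\gamma_B$. Its image is irreducible and meets $B^\circ$, so it lies in $B$. Then (\ref{mono}) gives $\sigma\le\sigma'$, a contradiction.

Conversely let $\sigma\le\rho$ be minimal. By (i) there is a point $s$ with $\rho(s)=\sigma$. By (\ref{mono}) every irreducible component through $s$ has generic fiber $M_\sigma$.

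It remains to prove uniqueness. Let $B$ and $B'$ both have generic fiber $M_\sigma$. The arcs $\gamma_B$ and $\gamma_{B'}$ determine points $L$ and $L'$ of the same scheme $\Quot(\rho,v)$. By Proposition \ref{conn}, $f(L)$ and $f(L')$ lie on the same component $\Phi$ of $F^e$. By Lemma \ref{map} both arcs lift to $\Phi$. So the image of $\Phi$ is an irreducible subset of $S$ meeting both $B^\circ$ and $B'^\circ$. Hence $B=B'$.\qed

\end{document}
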